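\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{fact}{Fact}

\title[Thin sets of constant width]{Thin sets of constant width and indecomposability for convex sets in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an infinite-dimensional reflexive Banach space in which the sum of two closed convex sets has interior points only if one of them has interior points relative to a closed affine subspace of finite codimension. The property passes to all subspaces and quotients. Hence every closed generating cone in this space has non-empty interior, and no equivalent norm admits a set of constant width with empty interior. The renorming theorem of Maluta and Yost for spaces with an unconditional basis therefore does not extend to all Banach spaces. We show that it does extend to all non-reflexive spaces. We also show that every infinite-dimensional space can be renormed, preserving local uniform rotundity and $C^k$-smoothness, to contain a diametrically complete set with empty interior.
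\end{abstract}

\maketitle

\section{Introduction}

A bounded closed convex set in a Banach space has \emph{constant width} when the closure of its difference set is a ball. It is \emph{diametrically complete} when no point can be added to it without increasing its diameter. The first property implies the second, and we refer to \cite{MPP06} for the general theory of both. In finite dimension, a set of either kind with more than one point has interior points. In infinite dimension it may be \emph{thin}, that is, have empty interior. The positive part of the unit ball of $c_0$ is an example.

Thin diametrically complete sets cannot occur in a space with normal structure (see \cite{MPP06,MP15}). Their existence thus depends on the norm, and the isomorphic problem is to decide which spaces contain them after a renorming. Maluta and Papini \cite{MP15} found reflexive examples. Budzy\'nska, Kuczumow, Reich and Walczyk \cite{BKRW20} proved that every infinite-dimensional separable reflexive space has a locally uniformly rotund (LUR) norm with such a set, and separability was removed in \cite{KKRW21}.

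Less is known for constant width. Maluta and Yost \cite{MY19} proved that every space with an unconditional basis can be renormed to contain a thin set of constant width. Further examples, among them $C[0,1]$, were obtained through products in \cite{Wal22}.

In this note we show that the two notions behave differently: thin diametrically complete sets can always be produced by renorming, while thin sets of constant width cannot. The obstruction is a form of indecomposability for Minkowski sums. Call a convex set \emph{almost solid} if it lies in a closed affine subspace of finite codimension and has non-empty interior relative to that subspace.

Informally, the argument runs as follows. If a bounded convex set is not almost solid, then its support function, suitably centred, tends to $0$ along a normalized weakly null sequence. Sublinearity controls this function on positive combinations of the sequence, but gives no such control on their differences. We therefore carry out the Gowers--Maurey construction \cite{GM93} using positive combinations only. Given two such sets, this produces a single norm-one functional on which both support functions are small, and so their sum contains no ball.

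Our main results are the following.

\begin{thmx}\label{ThmA}
There exists an infinite-dimensional reflexive Banach space $\X$ with a basis such that every closed subspace $Y$ of a quotient of $\X$ or of $\X^*$ has the following properties.
\begin{itemize}
\item[(i)] If $C,D\subset Y$ are closed and convex and $C+D$ has non-empty interior, then $C$ or $D$ is almost solid.
\item[(ii)] No equivalent norm on $Y$ admits a thin set of constant width.
\item[(iii)] Every closed generating cone in $Y$ has non-empty interior, and every normal cone in $Y$ has a bounded base.
\end{itemize}
\end{thmx}

\begin{thmx}\label{ThmB}
Every non-reflexive Banach space contains a thin closed generating cone, and admits an equivalent norm with a thin set of constant width.
\end{thmx}

\begin{thmx}\label{ThmC}
Every infinite-dimensional Banach space admits an equivalent norm with a thin diametrically complete set. If the original norm is LUR, or $C^k$-smooth for some $k\in\N\cup\{\infty\}$, or both, then so is the new one.
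\end{thmx}

These theorems settle the two questions left open by the work described above.

\begin{question}
Does every infinite-dimensional Banach space admit an equivalent norm with a thin set of constant width?
\end{question}

By Theorem \ref{ThmA} the answer is negative, and by Theorem \ref{ThmB} every counterexample is reflexive. The separable case of Theorem \ref{ThmB} can also be deduced from a theorem of Matou\v{s}kov\'a and Stegall \cite{MS96}, who found in each separable non-reflexive space a thin closed convex set containing a translate of every compact set.

\begin{question}
Does every infinite-dimensional Banach space with an LUR norm, reflexive or not, admit an LUR norm with a thin diametrically complete set?
\end{question}

Theorem \ref{ThmC} gives a positive answer. Since reflexive spaces have LUR norms (see \cite{DGZ93}), it contains the results of \cite{BKRW20,KKRW21} quoted above.

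The space $\X$ itself is of a known type: it is a mixed Tsirelson version of the space in \cite{GM93}. The coding goes back to Maurey and Rosenthal \cite{MR77}, averages and rapidly increasing sequences go back to Schlumprecht \cite{Sch91}, and exact pairs and dependent sequences are used as in \cite{AT05}. When $C$ and $D$ are linear subspaces, part (i) of Theorem \ref{ThmA} is the indecomposability of all subspaces of quotients, which Ferenczi \cite{Fer99} proved for the Gowers--Maurey space. Our contribution is the passage from subspaces to arbitrary convex sets. Since this does not follow from the statements in those works, we prove all the estimates we use.

The note has three further sections. Section 2 fixes the notation and translates the problem into one about support functions. In Section 3 we define $\X$ and study sublinear functionals on the duals of its subspaces. Section 4 contains the proofs of the three theorems.

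\section{Notation and preliminaries}

All Banach spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. The annihilators of $A\subset X$ and of $A'\subset X^*$ are denoted by $A^\perp\subset X^*$ and $A'_\perp\subset X$.

A bounded closed convex set $C\subset X$ has constant width $d>0$ if $\sup f(C)-\inf f(C)=d$ for all $f\in S_{X^*}$. By the Hahn--Banach theorem, this is equivalent to $\overline{C-C}=dB_X$. Sets of constant width and diametrically complete sets are always assumed to have more than one point.

A \emph{cone} is a non-empty convex set $K$ with $\lambda K\subset K$ for all $\lambda\geq0$. It is \emph{generating} if $K-K=X$, and \emph{normal} if there is $M$ such that $\|x\|\leq M\|x+y\|$ for all $x,y\in K$. It \emph{has a bounded base} if some $f\in X^*$ satisfies $\langle f,x\rangle\geq\|x\|$ for all $x\in K$. A norm is LUR if $x,y_m\in S_X$ and $\|x+y_m\|\to2$ imply $y_m\to x$.

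Besides Rosenthal's $\ell_1$ theorem and James' characterization of reflexive spaces with a basis, we use the following results.
\begin{itemize}
\item (Josefson--Nissenzweig, see \cite{Die84}) The dual of an infinite-dimensional Banach space contains a normalized weak$^*$ null sequence.
\item (Hagler--Johnson \cite{HJ77}) If $X^*$ has an infinite-dimensional closed subspace containing no normalized weak$^*$ null sequence, then $X$ contains $\ell_1$.
\item (See \cite{DJT95}) Every operator from $\ell_1$ to $\ell_2$ is $2$-summing, and $2$-summing operators extend to every superspace of their domain. In particular, a space containing $\ell_1$ has $\ell_2$ as a quotient.
\item (Krein, see \cite{AlT07}) If $K$ is a normal cone, then its dual cone $\{f\in X^*\colon f\geq0\text{ on }K\}$ is generating.
\end{itemize}

Let $Y$ be reflexive. We call a continuous sublinear functional $p\colon Y^*\to[0,\infty)$ \emph{degenerate} if $p(z_k)\to0$ for some normalized weakly null sequence $(z_k)$ in $Y^*$.

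\begin{lemma}\label{Lem_support}
Let $Y$ be separable and reflexive, and let $C\subset Y$ be non-empty, bounded, closed and convex. Then there is $c\in C$ such that the function $p(z)=\sup_{y\in C}\langle z,y-c\rangle$ on $Y^*$ satisfies:
\begin{itemize}
\item[(i)] $p(z)=0$ if and only if $z$ is constant on $C$;
\item[(ii)] if $p$ is not degenerate, then $C$ is almost solid.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(c_n)$ be dense in $C$ and put $c=\sum_n2^{-n}c_n\in C$. If $p(z)=0$, then the numbers $\langle z,c_n-c\rangle$ are non-positive and have weighted sum $0$, so they all vanish. This gives (i).

Put $N=(C-c)^\perp$, and note that $p$ is invariant under translations by elements of $N$. Suppose that $p$ is not degenerate. Then $N$ contains no normalized weakly null sequence, so it is finite-dimensional by reflexivity.

We claim that $p\geq r\dist(\cdot,N)$ for some $r>0$. Otherwise there are $z_k$ with $\|z_k\|=\dist(z_k,N)=1$ and $p(z_k)\to0$, and we may assume that $z_k\to z$ weakly. Since $p$ is weakly lower semicontinuous, $p(z)=0$, and so $z\in N$. Then $(z_k-z)$ is weakly null, $\|z_k-z\|\geq1$ and $p(z_k-z)\to0$. This contradicts our assumption on $p$.

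The subspace $F=N_\perp$ has finite codimension, and $\dist(z,N)=\|z|_F\|$. By the claim and the Hahn--Banach theorem, $rB_F\subset C-c\subset F$.
\end{proof}

We write $c_{00}$ for the space of finitely supported real sequences, $c_{00}(\mathbb Q)$ for its rational elements, and $(e_n)$ for the unit vectors. The pairing is $\langle f,x\rangle=\sum_nf(n)x(n)$. The \emph{range} $\ran x$ is the smallest interval of $\N$ containing the support of $x$. For non-zero $x,y\in c_{00}$ we write $x<y$ if $\max\ran x<\min\ran y$. If $E$ is an interval, $Ex$ denotes the restriction of $x$ to $E$.

\section{A space with suitable norming functionals}

\subsection{Definition of the norm}

Put $n_0=1$ and $m_1=4$, and for $j\geq1$ define
\begin{equation}\label{Eq_param}
n_j=m_j^2\,(3n_{j-1})^{m_j+1},\qquad m_{j+1}=n_j^2 .
\end{equation}
Each $n_j$ is even, and $2^{m_j}\geq m_j^2>3m_j$.

Fix an injection $\sigma$ from the countable set of non-empty finite sequences in $c_{00}(\mathbb Q)\times\N$ into $4\N$, such that $\sigma((f_1,k_1),\dots,(f_l,k_l))>k_l$. Let $W,W_1,W_2,\dots$ be the smallest subsets of $c_{00}(\mathbb Q)$ satisfying the following rules.
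\begin{itemize}
\item[(W1)] $W$ contains all the $\pm e_n$ and all the sets $W_j$, and is closed under rational convex combinations.
\item[(W2)] If $j$ is even, $0\leq t\leq n_j$ and $f_1<\dots<f_t$ belong to $W$, then $m_j^{-1}\sum_lf_l\in W_j$.
\item[(W3)] If $j$ is odd, $(f_l,k_l)_{l=1}^{n_j}$ is $j$-special and $E$ is an interval, then $\pm m_j^{-1}E\sum_lf_l\in W_j$.
\end{itemize}
Here $(f_l,k_l)_{l=1}^{n_j}$ is \emph{$j$-special} if $f_1<\dots<f_{n_j}$, $f_l\in W_{k_l}$ for all $l$, and
$$k_1>j,\qquad k_1\equiv2\pmod 4,\qquad k_{l+1}=\sigma((f_1,k_1),\dots,(f_l,k_l))\quad(l<n_j).$$
In particular, the $k_l$ are even and $j<k_1<k_2<\cdots$.

These sets are obtained by applying the rules in countably many stages. Induction on the stages shows that they are symmetric, stable under restriction to intervals, and contained in the unit ball of $\ell_\infty$. By minimality, every element of $W_j$ arises from (W2) or (W3). Hence it has the form $m_j^{-1}\sum_{l\leq t}g_l$ with $t\leq n_j$ and $g_1<\dots<g_t$ in $W$, and its supremum norm is at most $1/m_j$.

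Let $\X$ be the completion of $c_{00}$ under the norm
$$\|x\|=\sup_{f\in W}\langle f,x\rangle=\max\Big\{\|x\|_\infty,\ \sup_{j}\sup_{g\in W_j}\langle g,x\rangle\Big\}.$$
Restrictions to intervals are contractive, so $(e_n)$ is a bimonotone basis of $\X$.

\begin{fact}\label{Fact_dual}
Every $f\in c_{00}\cap B_{\X^*}$ is a limit of elements of $W$ supported in $\ran f$. Consequently, if $j$ is even and $t\leq n_j$, then
\begin{align*}
\|f_1+\dots+f_t\|&\leq m_j &&\text{for all }f_1<\dots<f_t\text{ in }B_{\X^*},\\
\|x_1+\dots+x_t\|&\geq m_j^{-1}\textstyle\sum_l\|x_l\| &&\text{for all }x_1<\dots<x_t\text{ in }\X .
\end{align*}
\end{fact}
\begin{proof}
Let $E=\ran f$. The closure of $\{Eg\colon g\in W\}$ in $\mathbb R^E$ is convex and symmetric, and it norms the vectors supported in $E$. By the bipolar theorem it contains $f$. The first inequality now follows from (W2). The second follows from the first, by norming each $x_l$ with a functional supported in its range.
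\end{proof}

\subsection{Upper estimates for sums of blocks}

The first lemma shows that, for a sum of $n_j$ blocks, it is enough to control the sets $W_i$ with $i\geq j$.

\begin{lemma}\label{Lem_iteration}
Let $j\in\N$, $\mu\geq0$ and $K\geq1$, and let $u_1<\dots<u_{n_j}$ belong to $B_\X$. Write $u_I=\sum_{k\in I}u_k$ and $u=\sum_ku_k$. Suppose that
$$|\langle g,u_I\rangle|\leq\mu|I|+K$$
for every interval $I\subset\{1,\dots,n_j\}$ and every $g\in W_i$ with $i\geq j$. Put $\theta=\mu+(K+1)m_j^{-2}$. Then $\|u\|\leq\theta n_j$, and $|\langle g,u\rangle|\leq\theta n_j/m_i$ for every $g\in W_i$ with $i<j$.
\end{lemma}
\begin{proof}
We prove by induction on $d\geq0$ that, for all intervals $I$,
\begin{equation}\label{Eq_ind}
\|u_I\|\leq(\mu+2^{-d})|I|+K(3n_{j-1})^d .
\end{equation}
This is clear for $d=0$. Assume it for $d$, and let $g=m_i^{-1}\sum_{l\leq t}g_l\in W_i$ with $i<j$, so that $t\leq n_{j-1}$.

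The sets $I_l=\{k\in I\colon\ran u_k\subset\ran g_l\}$ are disjoint intervals. For each $l$, at most two vectors $u_k$ with $k\in I\setminus I_l$ have range meeting $\ran g_l$. Therefore
\begin{equation}\label{Eq_ind2}
|\langle g,u_I\rangle|\leq\frac1{m_i}\sum_{l\leq t}\big(\|u_{I_l}\|+2\big)\leq\frac1{m_i}\Big((\mu+2^{-d})|I|+K(3n_{j-1})^{d+1}\Big).
\end{equation}
Since $m_i\geq2$, this is at most the right-hand side of \eqref{Eq_ind} for $d+1$. The same bound holds for $g\in W_i$ with $i\geq j$ by hypothesis, and $\|u_I\|_\infty\leq1$. This completes the induction.

The conclusion follows from \eqref{Eq_ind} and \eqref{Eq_ind2} with $d=m_j$, using \eqref{Eq_param}.
\end{proof}

An \emph{$N$-average} is a vector $\frac1N(v_1+\dots+v_N)$ with $v_1<\dots<v_N$ in $B_\X$. We write $\|\cdot\|_1$ for the $\ell_1$ norm.

\begin{lemma}\label{Lem_RIS}
Let $j\leq i_1<\dots<i_{n_j}$ and $u_1<\dots<u_{n_j}$. Suppose that each $u_k$ is an $n_{i_k}$-average, and that $m_{i_{k+1}}\geq m_j^2\|u_k\|_1$ for $k<n_j$. Then $y=\frac{m_j}{n_j}\sum_ku_k$ satisfies
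$$\|y\|\leq3,\qquad|\langle g,y\rangle|\leq\frac{3}{m_{\min\{i,j\}}}\quad\text{for all }g\in W_i\text{ with }i\neq j.$$
\end{lemma}
\begin{proof}
Let $g=m_i^{-1}\sum_{l\leq t}g_l\in W_i$ with $i\geq j$, and put $i_{n_j+1}=\infty$.

Suppose first that $i\leq i_k$, and write $u_k=\frac1N\sum_rv_r$ with $N=n_{i_k}\geq t$. At most $N+t\leq2N$ pairs $(g_l,v_r)$ have intersecting ranges, so $|\langle g,u_k\rangle|\leq2/m_i$. If $i\geq i_{k+1}$, then $|\langle g,u_k\rangle|\leq\|u_k\|_1/m_i\leq m_j^{-2}$. At most one index $k$ falls in neither case, and for it $|\langle g,u_k\rangle|\leq1$.

Thus Lemma \ref{Lem_iteration} applies with $\mu=2/m_j$ and $K=1$, and here $\theta\leq3/m_j$. This gives the bound on $\|y\|$ and the case $i<j$. If $i>j$, then $m_i\geq m_j^2$, and the estimates above give
\[
|\langle g,y\rangle|\leq\frac{m_j}{n_j}\Big(\frac{2n_j}{m_j^2}+1\Big)\leq\frac3{m_j}.\qedhere
\]
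\end{proof}

\begin{lemma}\label{Lem_reflexive}
The space $\X$ is reflexive.
\end{lemma}
\begin{proof}
The basis is boundedly complete by Fact \ref{Fact_dual}, since $n_j/m_j\to\infty$. If it were not shrinking, there would be $\phi\in\X^*$ and $v_1<v_2<\cdots$ in $B_\X$ with $\langle\phi,v_r\rangle\geq1$ for all $r$. For any $j$, we could then build from the $v_r$ a vector $y$ as in Lemma \ref{Lem_RIS}, and obtain $m_j\leq\langle\phi,y\rangle\leq3\|\phi\|$. This is false for large $j$.
\end{proof}

For even $j$, we say that $(x,f)\in c_{00}\times W_j$ is a \emph{$j$-exact pair} if
$$\langle f,x\rangle=1,\qquad\|x\|\leq60,\qquad|\langle g,x\rangle|\leq\frac{60}{m_{\min\{i,j\}}}\quad\text{for all }g\in W_i\text{ with }i\neq j .$$

\begin{lemma}\label{Lem_dependent}
Let $j$ be odd and let $(f_l,k_l)_{l=1}^{n_j}$ be $j$-special. Let $x_1<\dots<x_{n_j}$ be such that each $(x_l,f_l)$ is a $k_l$-exact pair. Then
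$$\Big\|\sum_{l=1}^{n_j}(-1)^lx_l\Big\|\leq180\,\frac{n_j}{m_j^2}.$$
\end{lemma}
\begin{proof}
Put $u_l=(-1)^lx_l/60\in B_\X$. It is enough to check the hypothesis of Lemma \ref{Lem_iteration} with $\mu=0$ and $K=2$. Since $k_l>j$ and $m_{j+1}=n_j^2$, we have
\begin{equation}\label{Eq_mismatch}
|\langle g,u_l\rangle|\leq n_j^{-2}\qquad\text{whenever }g\in W_i,\ i>j\text{ and }i\neq k_l .
\end{equation}
The $k_l$ are distinct, so $|\langle g,u_I\rangle|\leq2$ for every $g\in W_i$ with $i>j$.

Now let $g=\pm m_j^{-1}E\sum_rh_r\in W_j$, where $(h_r,k'_r)_r$ is $j$-special. Let $r_0\geq0$ be the length of the longest common initial segment of $(h_r,k'_r)_r$ and $(f_l,k_l)_l$. Suppose that $k'_r=k_l$. Comparing residues modulo $4$, either $r=l=1$ or both indices exceed $1$. In the second case, injectivity of $\sigma$ shows that the preceding segments coincide. In both cases $r=l\leq r_0+1$.

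We split the terms $\langle Eh_r,u_l\rangle$, with $l\in I$, into three groups.
\begin{itemize}
\item Suppose that $r=l\leq r_0$, so that $h_r=f_l$. The indices with $\ran f_l\subset E$ form an interval, and the corresponding terms equal $(-1)^l/60$. At most two other indices have $Ef_l\neq0$. The sum of this group is therefore at most $3$ in absolute value.
\item The term with $r=l=r_0+1$, if present, is at most $1$ in absolute value.
\item In each remaining term we have $k'_r\neq k_l$ and $Eh_r\in W_{k'_r}$. There are at most $n_j^2$ such terms, so by \eqref{Eq_mismatch} they contribute at most $1$.
\end{itemize}
Hence $|\langle g,u_I\rangle|\leq5/m_j\leq2$.
\end{proof}

\subsection{Pairs on which a sublinear functional is small}

Throughout this subsection, $Z$ is one of the spaces $\X$ and $\X^*$, and $Y$ is a closed subspace of $Z^*$. By reflexivity, $(e_n)$ is a basis of both $Z$ and $Z^*$, and bounded block sequences in either space are weakly null.

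Restriction to $Y$ is a quotient map from $Z$ onto $Y^*$. For $z\in Z$ we write $\|z\|_Y$ for the norm of $z|_Y$, and if $p$ is defined on $Y^*$ we write $p(z)$ for $p(z|_Y)$. Every continuous sublinear functional on $Y^*$ is Lipschitz with respect to $\|\cdot\|_Y$. We will often use that, for $y\in Z^*$ and $z\in Z$,
\begin{equation}\label{Eq_near}
|\langle y,z\rangle|\leq(\|y\|+\eta)\|z\|_Y+\eta\|z\|\qquad\text{if }\dist(y,Y)\leq\eta .
\end{equation}

\begin{lemma}\label{Lem_lift}
Let $(w_k)\subset Z$ be such that $(w_k|_Y)$ is weakly null and $\|w_k\|_Y\to\alpha>0$. After passing to a subsequence, there are finite intervals $E_1<E_2<\cdots$ and non-zero vectors $z_k\in Z$ and $y_k\in Z^*$, supported in $E_k$, such that
$$\|z_k\|\leq3\alpha,\quad\|y_k\|\leq3,\quad\|z_k-w_k\|_Y\to0,\quad\dist(y_k,Y)\to0,\quad\langle y_k,z_k\rangle\to\alpha .$$
\end{lemma}
\begin{proof}
Choose $z_k^0\in w_k+Y_\perp$ and $y_k^0\in B_Y$ with $\|z_k^0\|=\|w_k\|_Y=\langle y_k^0,w_k\rangle$. Passing to a subsequence, we may assume that $z_k^0\to z$ and $y_k^0\to y$ weakly. Then $z\in Y_\perp$, $\|z\|\leq\alpha$ and $y\in B_Y$.

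The sequences $(z_k^0-z)$ and $(y_k^0-y)$ are weakly null, with norms at most $2\alpha+o(1)$ and $2$ respectively. Moreover,
$$\langle y_k^0-y,z_k^0-z\rangle=\langle y_k^0-y,w_k\rangle\to\alpha .$$
By the sliding hump argument, along a further subsequence both sequences are within $o(1)$ of their restrictions to successive finite intervals $E_k$. We take these restrictions as $z_k$ and $y_k$, and discard finitely many terms.
\end{proof}

Given a degenerate functional $p$ on $Y^*$, define the \emph{$p$-cost} of a pair $(x,f)\in\X\times\X^*$ as
$$
\begin{cases}
p(x)+\dist(f,Y),&\text{if }Z=\X,\\
p(f)+\dist(x,Y),&\text{if }Z=\X^*.
\end{cases}
$$
In both cases this is a non-negative continuous sublinear function of $x$ plus one of $f$. It is therefore controlled under positive combinations, and these are the only ones used in the next two proofs.

\begin{lemma}\label{Lem_averages}
Let $p$ be a degenerate functional on $Y^*$, and let $N,n\in\N$ and $\varepsilon>0$. Then there are an $N$-average $u$ and $g\in W$, both supported in $(n,\infty)$, such that $\langle g,u\rangle>1/20$ and $(u,g)$ has $p$-cost less than $\varepsilon$.
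\end{lemma}
\begin{proof}
Apply Lemma \ref{Lem_lift}, with $\alpha=1$, to a sequence witnessing that $p$ is degenerate. We obtain $(z_r)$ and $(y_r)$ as in that lemma, with $p(z_r)\to0$. By Ramsey's theorem and a diagonal argument, we may assume that for every $t\in\N$ the limit
$$\alpha(t)=\lim_{\substack{r_1<\dots<r_t\\ r_1\to\infty}}\|z_{r_1}+\dots+z_{r_t}\|_Y$$
exists. We have $\alpha(1)=1$. Testing against $y_{r_1}$ in \eqref{Eq_near} gives $\alpha(t)\geq1/3$ for all $t$.

Choose an even $j$ with $n_{j-1}\geq N$, and put $s=m_j$. Then $N^s\leq n_j$ and $2^s>3m_j$.

If $Z=\X$, then $\|y_{r_1}+\dots+y_{r_{N^s}}\|\leq3m_j$ by Fact \ref{Fact_dual}. Testing against this sum gives $\alpha(N^s)\geq N^s/(3m_j)>(N/2)^s$. If $Z=\X^*$, then Fact \ref{Fact_dual} gives $\alpha(N^s)\leq3m_j<2^s$. Hence there is $t\in\{1,N,\dots,N^{s-1}\}$ such that $\beta=\alpha(Nt)/\alpha(t)$ satisfies
$$\beta>N/2\quad\text{if }Z=\X,\qquad\qquad0<\beta<2\quad\text{if }Z=\X^* .$$

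Apply Lemma \ref{Lem_lift}, again with $\alpha=1$, to the vectors $w_k=\alpha(t)^{-1}\sum_{r=kt+1}^{kt+t}z_r$. Call the resulting sequences $(z'_k)$ and $(y'_k)$, and put
$$\bar z_k=\sum_{l=kN+1}^{kN+N}z'_l,\qquad\bar y_k=\sum_{l=kN+1}^{kN+N}y'_l .$$
Up to an error tending to $0$ in $\|\cdot\|_Y$, the vector $\alpha(t)\bar z_k$ is a sum of $Nt$ distinct vectors $z_r$ whose indices tend to infinity with $k$. Thus
$$\|\bar z_k\|_Y\to\beta,\qquad p(\bar z_k)\to0,\qquad\dist(\bar y_k,Y)\to0,\qquad\langle\bar y_k,\bar z_k\rangle\to N .$$

Finally, apply Lemma \ref{Lem_lift} to $(\bar z_k)$, passing to the same subsequence of $(\bar y_k)$. We obtain $z''_k$ and $y''_k$ with $\|z''_k\|\leq3\beta$, $\|y''_k\|\leq3$, $p(z''_k)\to0$ and $\dist(y''_k,Y)\to0$. Since $\|z''_k-\bar z_k\|_Y\to0$, inequality \eqref{Eq_near} gives
$$\langle y''_k,\bar z_k\rangle\to\beta,\qquad\langle\bar y_k,z''_k\rangle\to N .$$
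Define
$$(u,g)=\Big(\frac{\bar z_k}{3N},\frac{y''_k}{3}\Big)\quad\text{if }Z=\X,\qquad(u,g)=\Big(\frac{\bar y_k}{3N},\frac{z''_k}{6}\Big)\quad\text{if }Z=\X^* .$$
In both cases $u$ is an $N$-average and $g\in B_{\X^*}$. As $k\to\infty$, the $p$-cost tends to $0$, the supports move to infinity, and $\langle g,u\rangle$ tends to a limit which is at least $1/18$. It remains to fix a large $k$ and to approximate $g$ by an element of $W$, using Fact \ref{Fact_dual}.
\end{proof}

\begin{lemma}\label{Lem_exact}
Let $p$ be a degenerate functional on $Y^*$, let $j$ be even, and let $n\in\N$ and $\varepsilon>0$. Then there is a $j$-exact pair supported in $(n,\infty)$ whose $p$-cost is less than $\varepsilon$.
\end{lemma}
\begin{proof}
Using Lemma \ref{Lem_averages}, choose inductively indices $i_k$ and pairs $(u_k,g_k)$, for $k\leq n_j$, as follows. The $i_k$ and the $u_k$ satisfy the hypotheses of Lemma \ref{Lem_RIS}. Each pair is supported beyond $n$ and beyond all the previous pairs. Moreover, $g_k\in W$, $\langle g_k,u_k\rangle>1/20$, and the $p$-cost of $(u_k,g_k)$ is less than $\varepsilon/(20n_j)$.

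Put $y=\frac{m_j}{n_j}\sum_ku_k$ and $f=\frac1{m_j}\sum_kg_k\in W_j$. Then $\langle f,y\rangle>1/20$. Setting $x=y/\langle f,y\rangle$, the pair $(x,f)$ is $j$-exact by Lemma \ref{Lem_RIS}. Both $x$ and $f$ are combinations of the $u_k$ and the $g_k$ with coefficients in $(0,20]$, so the $p$-cost of $(x,f)$ is less than $\varepsilon$.
\end{proof}

\section{Existence and non-existence of thin sets}

We first combine the previous estimates into the statement behind Theorem \ref{ThmA}.

\begin{theorem}\label{Thm_sum}
Let $Y$ be a closed subspace of $\X$ or of $\X^*$. If $p$ and $q$ are degenerate functionals on $Y^*$, then $\inf_{z\in S_{Y^*}}\big(p(z)+q(z)\big)=0$.
\end{theorem}
\begin{proof}
We keep the notation of Subsection 3.3, with $Y\subset Z^*$. Let $L$ be a Lipschitz constant of $q$. Put $\tilde q=q$ if $Z=\X$, and $\tilde q(z)=q(-z)$ if $Z=\X^*$. In both cases $\tilde q$ is degenerate.

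Fix an odd $j\geq3$ and $\varepsilon>0$, and choose $k_1>j$ with $k_1\equiv2\pmod4$. By Lemma \ref{Lem_exact} we can choose inductively $k_l$-exact pairs $(x_l,f_l)$, for $l\leq n_j$, each supported beyond the previous ones, where
$$k_{l+1}=\sigma((f_1,k_1),\dots,(f_l,k_l)).$$
We require the $p$-cost to be less than $\varepsilon$ when $l$ is odd, and the $\tilde q$-cost to be less than $\varepsilon$ when $l$ is even. The sequence $(f_l,k_l)_l$ is $j$-special. Put
$$h=\frac1{m_j}\sum_lf_l,\qquad v=\sum_l(-1)^{l+1}x_l .$$
Then $\|h\|\leq1$ by (W3), and $\|v\|\leq180n_j/m_j^2$ by Lemma \ref{Lem_dependent}.

Suppose that $Z=\X$, and let $a=\sum_{l\text{ odd}}x_l$ and $b=\sum_{l\text{ even}}x_l$. Then $a-b=v$, and
$$\langle h,a\rangle=\frac{n_j}{2m_j},\qquad\dist(h,Y)\leq n_j\varepsilon,\qquad\|a\|\leq60n_j .$$
If $\varepsilon$ is small enough in terms of $j$, then \eqref{Eq_near} gives $\|a\|_Y\geq n_j/(3m_j)$.

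Suppose that $Z=\X^*$, and let $a=\sum_{l\text{ odd}}f_l$ and $b=-\sum_{l\text{ even}}f_l$. Then $a-b=m_jh$, and
$$\langle a,v\rangle=\frac{n_j}2,\qquad\dist(v,Y)\leq n_j\varepsilon,\qquad\|a\|\leq n_j .$$
If $\varepsilon$ is small enough in terms of $j$, then \eqref{Eq_near} gives $\|a\|_Y\geq m_j^2/540$.

In both cases we have obtained
$$\|a\|_Y\geq1,\qquad\|a-b\|_Y\leq\frac{540}{m_j}\|a\|_Y,\qquad p(a)+q(b)\leq n_j\varepsilon .$$
Therefore
$$\frac{p(a)+q(a)}{\|a\|_Y}\leq n_j\varepsilon+\frac{540L}{m_j}.$$
The right-hand side can be made arbitrarily small by choosing first $j$ and then $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
We begin with (i) in the case where $Y$ is a closed subspace of $\X$ or $\X^*$ and the sets $C$ and $D$ are bounded. Let $c,p$ and $d,q$ be given by Lemma \ref{Lem_support} for $C$ and $D$ respectively. Then $p+q$ is the support function of $C+D-c-d$.

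The point $c+d$ is interior to $C+D$. Otherwise, since $C+D$ has non-empty interior, some non-zero $z\in Y^*$ would support it at $c+d$. Then $p(z)=q(z)=0$, so $z$ would be constant on $C+D$, which is impossible. Hence $p+q\geq r\|\cdot\|$ for some $r>0$. By Theorem \ref{Thm_sum}, one of $p$ and $q$ is not degenerate, and the corresponding set is almost solid.

If $C$ and $D$ are not necessarily bounded, put $C_n=C\cap nB_Y$ and $D_n=D\cap nB_Y$. The sets $C_n+D_n$ are weakly compact and increase to $C+D$. By Baire's theorem they have non-empty interior for all large $n$. We may thus assume that $C_n$ is almost solid for infinitely many $n$. The affine hulls of these sets are closed, of finite codimension and increasing, so they stabilize. The final one contains $C$, and $C$ has interior points relative to it.

Next, property (i) passes to quotients. Let $Q$ be a quotient map defined on a space with this property, and let $C+D$ have interior points in the quotient. Then $Q^{-1}C+Q^{-1}D=Q^{-1}(C+D)$ has interior points, so we may assume that $Q^{-1}C$ is almost solid. Its affine hull $A$ is invariant under $\ker Q$. Hence $QA$ is closed and of finite codimension, and $Q$ is an open map from $A$ onto $QA$. Thus $C$ is almost solid. Since a subspace of a quotient is a quotient of a subspace, (i) is proved.

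Taking $D=-C$, we obtain the following: \emph{if $C\subset Y$ is closed and convex and $C-C$ has non-empty interior, then so does $C$.} Indeed, $C$ is almost solid, and its affine hull must be all of $Y$.

If $C$ has constant width for an equivalent norm, then $C-C$ is weakly compact and hence is a ball. This gives (ii). The first assertion of (iii) is also immediate.

Finally, let $K\subset Y$ be a normal cone. Its dual cone is closed, and is generating by Krein's theorem. The space $Y^*$ is again a subspace of a quotient of $\X$ or $\X^*$, so the dual cone contains a ball $f+rB_{Y^*}$ with $r>0$. Then $\langle f,y\rangle\geq r\|y\|$ for all $y\in K$, and $K$ has a bounded base.
\end{proof}

For non-reflexive spaces we pull back the positive cone of $c_0$ or of $\ell_2$.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $X$ be non-reflexive. It suffices to find a thin closed generating cone $K\subset X$. Indeed, put $C=K\cap B_X$. Then $X=\bigcup_nn(C-C)$, so by Baire's theorem $\overline{C-C}$ is the unit ball of an equivalent norm. For this norm the thin set $C$ has constant width $1$.

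Suppose first that every weak$^*$ null sequence in $X^*$ is weakly null. Then $X^*$ is weakly sequentially complete and non-reflexive, so it contains $\ell_1$ by Rosenthal's theorem. By the Schur property, this copy of $\ell_1$ contains no normalized weak$^*$ null sequence. By the Hagler--Johnson theorem $X$ contains $\ell_1$, and hence there is a bounded linear surjection $Q\colon X\to\ell_2$. Since $Q$ is open, the inverse image of the positive cone of $\ell_2$ is as required.

Otherwise, there are a weak$^*$ null sequence $(f_n)\subset B_{X^*}$ and $\xi\in X^{**}$ with $\langle\xi,f_n\rangle\geq1$ for all $n$. Put $M=\|\xi\|$, define $T\colon X\to c_0$ by $Tx=(\langle f_n,x\rangle)_n$, and let $K=T^{-1}(c_0^+)$, where $c_0^+$ is the positive cone. The cone $K$ is closed. It is thin, because $x+rB_X\subset K$ would give $\langle f_n,x\rangle\geq r\|f_n\|\geq r/M$ for all $n$.

We claim that $B_{c_0}$ is contained in the closure of $S=T(MB_X)-c_0^+$. If some $a\in B_{c_0}$ were not in this closure, there would be $\lambda\in\ell_1$ with $\langle\lambda,a\rangle>\sup_S\lambda$. This forces $\lambda\geq0$, and then
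$$\langle\lambda,a\rangle>M\Big\|\sum_n\lambda_nf_n\Big\|\geq\sum_n\lambda_n\langle\xi,f_n\rangle\geq\|\lambda\|_1,$$
which is a contradiction.

By the claim, for each $a\in c_0$ there are $y\in X$ and $a'\in c_0$ with $\|y\|\leq M\|a\|$, $\|a'\|\leq\|a\|/2$ and $a\leq Ty+a'$. Iterating and summing the resulting series, we find $y\in X$ with $a\leq Ty$. Given $x\in X$, apply this to the positive part of $Tx$. Then $y\in K$ and $y-x\in K$, so $K$ is generating.
\end{proof}

The last proof modifies the norm in countably many directions at once. As in \cite{Qui23}, the directions come from a weak$^*$ null sequence of functionals which is part of a biorthogonal (there, almost biorthogonal) system, so that only finitely many modifications are active near any point. The formula for the norm is of the type classically used to renorm $c_0$ smoothly (see \cite{DGZ93}). The link between empty interior and diametral sets is taken from \cite{MPP06,MP15}.

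\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $(X,\|\cdot\|)$ be infinite-dimensional. We first construct a weak$^*$ null sequence $(f_n)\subset S_{X^*}$ and vectors $x_n\in3B_X$ with $\langle f_n,x_m\rangle=\delta_{nm}$.

Let $(g_k)\subset S_{X^*}$ be weak$^*$ null. Suppose that $x_i$ and $f_i$ have been chosen for $i<n$, and let $F$ be the span of these functionals. We have $\liminf_k\dist(g_k,F)\geq1/2$. Indeed, if $\phi_k\in F$ and $\|g_k-\phi_k\|\leq\theta$ along a subsequence, we may assume that $\phi_k\to\phi$ in norm. Then $\|\phi\|\leq\theta$ by weak$^*$ lower semicontinuity, and so $1\leq2\theta$.

The functionals $g'_k=g_k-\sum_{i<n}\langle g_k,x_i\rangle f_i$ vanish at $x_i$ for $i<n$, and $\|g'_k-g_k\|\to0$. For some $k\geq n$, the functional $f_n=g'_k/\|g'_k\|$ therefore satisfies $\|f_n-g_k\|<1/n$ and $\dist(f_n,F)>1/3$. The last inequality provides $x_n\in F_\perp\cap3B_X$ with $\langle f_n,x_n\rangle=1$. This completes the induction, and $(f_n)$ is weak$^*$ null.

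Put $\lambda_n=1-2^{-n}$. Choose even convex $C^\infty$ functions $\phi_n\colon\mathbb R\to[0,\infty)$ which vanish on $[-\lambda_n,\lambda_n]$ and satisfy $\phi_n(1)=1$. Define
$$G(x)=\frac{\|x\|^2}{36}+\sum_{n=1}^\infty\phi_n(\langle f_n,x\rangle).$$
For each $x$ we have $|\langle f_n,x\rangle|<1/4$ for all large $n$. Hence only finitely many terms of the series are non-zero on $x+\frac14B_X$, and $G$ is Lipschitz on this ball.

The set $B=\{G\leq1\}$ is closed, convex and symmetric, and $\frac12B_X\subset B\subset6B_X$. It is thus the unit ball of an equivalent norm $\vertiii{\cdot}$, whose unit sphere is $\{G=1\}$. Since $\phi_n(t)>1$ for $|t|>1$, we have $|\langle f_n,x\rangle|\leq\vertiii{x}$ for all $x$ and $n$.

Let $a_n=\lambda_nx_n$. By biorthogonality, $G(a_n-a_m)=\|a_n-a_m\|^2/36\leq1$. On the other hand, for every $x\in X$,
\begin{equation}\label{Eq_radius}
\liminf_n\vertiii{a_n-x}\geq\lim_n\big(\lambda_n-\langle f_n,x\rangle\big)=1 .
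\end{equation}
Hence $\{a_n\}$ has $\vertiii{\cdot}$-diameter $1$. By Zorn's lemma it is contained in a maximal set $C$ of diameter $1$, which is diametrically complete. If $x+rB\subset C$ with $r>0$, then $\vertiii{a_n-x}+r\leq1$ for all $n$, contrary to \eqref{Eq_radius}. So $C$ is thin.

If $\|\cdot\|$ is $C^k$-smooth, then $G$ is $C^k$-smooth away from the origin. By convexity, $\langle G'(x),x\rangle\geq1$ whenever $G(x)=1$. The implicit function theorem then shows that $\vertiii{\cdot}$ is $C^k$-smooth.

Suppose finally that $\|\cdot\|$ is LUR. Let $\vertiii{x}=\vertiii{y_m}=1$ with $\vertiii{x+y_m}\to2$. Put $t=1/50$ and $z_m=(1-t)x+ty_m$. Then $\|z_m-x\|\leq12t<1/4$, and $\vertiii{z_m}\to1$ by convexity. As $G$ is Lipschitz on $x+\frac14B_X$, it follows that
$$G(z_m)\to1=(1-t)G(x)+tG(y_m).$$
The series in the definition of $G$ is a convex function, so
$$t(1-t)\big(\|x\|-\|y_m\|\big)^2\leq(1-t)\|x\|^2+t\|y_m\|^2-\|z_m\|^2\to0 .$$
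Thus $\|y_m\|\to\|x\|$ and $\|z_m\|\to\|x\|$. Since $z_m=(1-2t)x+t(x+y_m)$, we get $\|x+y_m\|\to2\|x\|$. Therefore $y_m\to x$, and $\vertiii{\cdot}$ is LUR.
\end{proof}

\begin{thebibliography}{KKRW21}

\bibitem[AlT07]{AlT07} C. D. Aliprantis and R. Tourky, \emph{Cones and Duality}, Graduate Studies in Mathematics 84, American Mathematical Society, 2007.

\bibitem[AT05]{AT05} S. A. Argyros and S. Todorcevic, \emph{Ramsey Methods in Analysis}, Birkh\"auser, 2005.

\bibitem[BKRW20]{BKRW20} M. Budzy\'nska, T. Kuczumow, S. Reich and M. Walczyk, \emph{Existence of diametrically complete sets with empty interior in reflexive and separable Banach spaces}, J. Funct. Anal. 278 (2020).

\bibitem[DGZ93]{DGZ93} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and Renormings in Banach Spaces}, Longman, 1993.

\bibitem[Die84]{Die84} J. Diestel, \emph{Sequences and Series in Banach Spaces}, Springer, 1984.

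\bibitem[DJT95]{DJT95} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely Summing Operators}, Cambridge University Press, 1995.

\bibitem[Fer99]{Fer99} V. Ferenczi, \emph{Quotient hereditarily indecomposable Banach spaces}, Canad. J. Math. 51 (1999), 566--584.

\bibitem[GM93]{GM93} W. T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem[HJ77]{HJ77} J. Hagler and W. B. Johnson, \emph{On Banach spaces whose dual balls are not weak$^*$ sequentially compact}, Israel J. Math. 28 (1977), 325--330.

\bibitem[KKRW21]{KKRW21} W. Kaczor, T. Kuczumow, S. Reich and M. Walczyk, \emph{Renormings of nonseparable reflexive Banach spaces and diametrically complete sets with empty interior}, Taiwanese J. Math. 25 (2021).

\bibitem[MP15]{MP15} E. Maluta and P. L. Papini, \emph{Diametrically complete sets and normal structure}, J. Math. Anal. Appl. 424 (2015), 1335--1347.

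\bibitem[MY19]{MY19} E. Maluta and D. Yost, \emph{Thin sets of constant width}, J. Math. Anal. Appl. 469 (2019), 1080--1087.

\bibitem[MS96]{MS96} E. Matou\v{s}kov\'a and C. Stegall, \emph{A characterization of reflexive Banach spaces}, Proc. Amer. Math. Soc. 124 (1996), 1083--1090.

\bibitem[MR77]{MR77} B. Maurey and H. P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. 61 (1977), 77--98.

\bibitem[MPP06]{MPP06} J. P. Moreno, P. L. Papini and R. R. Phelps, \emph{Diametrically maximal and constant width sets in Banach spaces}, Canad. J. Math. 58 (2006), 820--842.

\bibitem[Qui23]{Qui23} A. Quilis, \emph{Renormings preserving local geometry at countably many points in spheres of Banach spaces and applications}, J. Math. Anal. Appl. 526 (2023).

\bibitem[Sch91]{Sch91} Th. Schlumprecht, \emph{An arbitrarily distortable Banach space}, Israel J. Math. 76 (1991), 81--95.

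\bibitem[Wal22]{Wal22} M. Walczyk, \emph{Diametrically complete sets with empty interior} (in Polish), doctoral thesis, 2022.

\end{thebibliography}

\end{document}
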